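\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{J_\infty}
\newcommand{\Slo}{\mathscr{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\vac}{|0\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{Arc spaces and higher Hamiltonian vector fields}
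\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the higher modes of a vertex algebra to construct vector fields on its associated variety. If they span the tangent space at a general point of each component, then the reduced singular support is the whole arc space of the associated variety. This extends a theorem of Arakawa and Moreau beyond quasi-lisse vertex algebras. It applies to every quotient of an affine vertex algebra or W-algebra at a non-critical level, and to the simple affine vertex algebras and simple W-algebras at all levels. We also construct simple, conformal, strongly finitely generated vertex algebras whose reduced singular support is strictly smaller than the arc space.
\end{abstract}

\maketitle

\section{Introduction}

A strongly finitely generated vertex algebra $V$ has two basic geometric invariants: its associated variety $X_V$, and its singular support $SS(V)$, a closed subset of the arc space $\J X_V$ (\cite{Li05,Ara12}). The first is finite-dimensional and can often be computed, while the second describes the classical limit of all of $V$. One would therefore like to know when
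\begin{equation}\label{eq:main}
SS(V)=\J X_V \quad\text{as topological spaces.}
\end{equation}

Arakawa and Moreau \cite[Theorem 9.2]{AM18} proved \eqref{eq:main} when $V$ is \emph{quasi-lisse}, that is, when $X_V$ has finitely many symplectic leaves. The scheme-theoretic version of \eqref{eq:main} can fail even when $X_V$ is a point (\cite{vEH}). Arakawa and Linshaw \cite{AL} asked whether \eqref{eq:main} always holds, and verified it, by means of free field realizations, for some algebras with $\dim X_V=1$. Linshaw and Song \cite{LS} record that it holds in all known simple examples.

The proof in \cite{AM18} moves arcs along chiral Hamiltonian flows, so it only reaches arcs inside symplectic leaves. In this paper we introduce \emph{higher Hamiltonian vector fields} on $X_V$, which can be transverse to the leaves. For instance, if $c\in V$ lifts a Poisson central element of Zhu's $C_2$-algebra, then $c_{(0)}$ induces zero on that algebra, but $c_{(1)}$ induces a vector field. We prove that \eqref{eq:main} holds as soon as the higher Hamiltonian vector fields span the tangent space at a general point of each irreducible component of $X_V$ (Theorem~\ref{Th:main}). The quasi-lisse theorem is the case of vector fields of order zero.

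We complement this criterion with two results.

First, let $\g$ be a simple Lie algebra and $f\in\g$ a nilpotent element, possibly zero. We show that \eqref{eq:main} holds for \emph{every} quotient of the W-algebra $\W^k(\g,f)$ if $k\ne-h^\vee$ (Theorem~\ref{Th:W}). In particular it holds for the simple affine vertex algebra $L_k(\g)$ and the simple W-algebra $\W_k(\g,f)$, and this remains true at the critical level. These algebras need not be quasi-lisse, nor freely generated: $X_{L_k(\g)}$ can be the closure of a non-regular Dixmier sheet (\cite{AM17,AFK}), and in general it is described only conjecturally (\cite{SYZ}). Our proof requires no knowledge of $X_{L_k(\g)}$. It shows along the way that for $k\neq -h^\vee$ this variety is a union of closures of Jordan classes.

Second, we answer the question of Arakawa and Linshaw in the negative, even for simple vertex algebras. For each $n\ge2$ we construct a simple, conformal, $\Z_{\ge0}$-graded, strongly finitely generated vertex algebra whose associated scheme is $(\C^*)^n\times\C$, and whose singular support consists only of the arcs tangent to a two-dimensional foliation (Theorem~\ref{Th:counter}).

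These examples have an infinite-dimensional space of weight zero. We do not settle whether \eqref{eq:main} holds for every simple $V$ which is \emph{conical}, that is, non-negatively graded with $V_0=\C\vac$. Theorem~\ref{Th:counter} and Remark~\ref{Rem:critical} show that neither of these two hypotheses can be omitted.

When the Poisson bracket vanishes identically, the idea of passing to the next term of the operator product expansion appears in \cite{Ara17}; the resulting brackets are related to those of hydrodynamic type \cite{DN}. Here the idea is applied to one element at a time, in the presence of a nonzero Poisson bracket. The Jacobian matrix in the proof of Theorem~\ref{Th:main} is modelled on the matrix $\mathscr{M}_n$ of \cite[Section 5]{AM18}.

\subsection*{Notations}
The ground field is $\C$, and the topology is the Zariski topology. Points of varieties are closed points.

\section{The Li filtration and arc spaces}\label{sec:prelim}

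Let $V$ be a vertex algebra, with vacuum $\vac$ and translation operator $T$. For $a,b\in V$ and $m,n\in\Z$ we have
\begin{align}
[a_{(m)},b_{(n)}]&=\sum_{j\ge0}\binom{m}{j}(a_{(j)}b)_{(m+n-j)},\label{eq:comm}\\
a_{(n)}b&=\sum_{j\ge0}\frac{(-1)^{n+j+1}}{j!}\,T^j(b_{(n+j)}a),\label{eq:skew}\\
a_{(n)}T&=Ta_{(n)}+n\,a_{(n-1)}.\label{eq:T}
\end{align}

Let $F^p=F^pV$ be the span of the vectors
\begin{equation}\label{eq:span}
a^1_{(-l_1-1)}\cdots a^r_{(-l_r-1)}\vac,\qquad a^i\in V,\quad l_i\ge0,\quad l_1+\dots+l_r\ge p .
\end{equation}
Thus $F^p=V$ for $p\le0$. By \cite{Li05}, $F^1$ is spanned by the vectors $a_{(-2)}b$, one has $TF^p\subset F^{p+1}$, and for $a\in F^p$, $b\in F^q$,
\begin{equation}\label{eq:Li}
a_{(n)}b\in F^{p+q-n-1}\quad(n\in\Z),\qquad a_{(n)}b\in F^{p+q-n}\quad(n\ge0).
\end{equation}
The space $\gr V=\bigoplus_{p\ge0}\gr^pV$, where $\gr^pV=F^p/F^{p+1}$, is a commutative algebra with product induced by $a_{(-1)}b$, and $T$ induces a derivation of it. Its degree zero part is Zhu's $C_2$-algebra $R_V=V/F^1$. We write $\bar a$ for the class of $a$ in $R_V$. The formula $\{\bar a,\bar b\}=\overline{a_{(0)}b}$ makes $R_V$ a Poisson algebra.

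As in \cite{AM18}, we call $V$ \emph{strongly finitely generated} if $R_V$ is finitely generated, and we assume this from now on. No grading is assumed. We set $\tilde X_V=\Spec R_V$, and we denote by $X_V$ the underlying reduced variety.

For a scheme $X$ of finite type, the points of the arc space $\J X$ with values in a field $K$ are the morphisms $\Spec K[[t]]\to X$. We use the following facts (\cite{EM,Kol}).
\begin{enumerate}
\item[(J1)] As a set, $\J X$ is the union of the closed subsets $\J Y$, where $Y$ runs through the irreducible components of $X$ with their reduced structure.
\item[(J2)] If $Y$ is irreducible, then so is $\J Y$ (Kolchin's theorem).
\item[(J3)] If $U\to U'$ is \'etale, then $\J U\cong U\times_{U'}\J U'$.
\end{enumerate}

The inclusion $R_V\subset\gr V$ extends to a surjective homomorphism of differential algebras
\[
\Phi\colon\C[\J\tilde X_V]\twoheadrightarrow\gr V
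\]
(\cite{Li05,Ara12}). Hence $\Spec\gr V$ is closed in $\J\tilde X_V$, and $SS(V)=\Specm\gr V$ is closed in $\J X_V$. Whenever we prove \eqref{eq:main}, we prove it in the form that $\Spec\gr V\to\J\tilde X_V$ is surjective. Equivalently, every element of $\ker\Phi$ is nilpotent.

\section{Higher Hamiltonian vector fields}\label{sec:higher}

\begin{Def}
Let $m\ge0$. A vector $c\in V$ is \emph{of order $m$} if
\[
c_{(j)}V\subset F^{m-j}\qquad\text{for }0\le j<m .
\]
\end{Def}

The same inclusion then holds trivially for $j\ge m$. Every vector is of order $0$. A vector $c$ is of order $1$ if and only if $\bar c$ lies in the Poisson center of $R_V$.

\begin{Lem}\label{Lem:derivation}
Let $c$ be of order $m$ and let $n\ge0$. Then $c_{(n)}F^p\subset F^{p+m-n}$ for all $p$. The induced endomorphism $D^{c}_n$ of $\gr V$, of degree $m-n$, is a derivation.
\end{Lem}

\begin{proof}
For $a\in V$ and $l\ge0$, formula \eqref{eq:comm} gives
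\[
[c_{(n)},a_{(-l-1)}]=\sum_{j=0}^n\binom nj (c_{(j)}a)_{(n-j-l-1)}.
\]
Since $c_{(j)}a\in F^{m-j}$, each term maps $F^q$ into $F^{q+l+m-n}$ by \eqref{eq:Li}. As $c_{(n)}\vac=0$, the first assertion follows by induction on the length $r$ of the vectors \eqref{eq:span}.

Now let $a\in F^p$ and $b\in F^q$. By \eqref{eq:comm},
\[
c_{(n)}(a_{(-1)}b)=(c_{(n)}a)_{(-1)}b+a_{(-1)}(c_{(n)}b)+\sum_{j=0}^{n-1}\binom nj(c_{(j)}a)_{(n-1-j)}b .
\]
In the last sum, $c_{(j)}a\in F^{p+m-j}$ and $n-1-j\ge0$. By the second inclusion in \eqref{eq:Li}, this sum lies in $F^{p+q+m-n+1}$. This is the Leibniz rule for $D^c_n$.
\end{proof}

In particular $D^c_m$ has degree zero and restricts to a derivation of $R_V$.

\begin{Def}
The \emph{higher Hamiltonian vector field} attached to a vector $c$ of order $m$ is the derivation
\[
\xi_{c,m}\colon R_V\to R_V,\qquad \bar a\mapsto\overline{c_{(m)}a}.
\]
\end{Def}

For $m=0$ this is the Hamiltonian vector field $\{\bar c,\cdot\}$. If $\omega$ is a conformal vector, then $\omega_{(0)}V=TV\subset F^1$. So $\omega$ is of order $1$, and $\xi_{\omega,1}$ is the \emph{Euler vector field} of the grading by $L_0$.

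\begin{Lem}\label{Lem:diagonal}
Let $c$ be of order $m$, let $y\in R_V$, and let $i,l\ge0$. Then, in $\gr V$,
\[
D^c_{m+i}(T^ly)\equiv\delta_{i,l}\,\frac{(m+i)!}{m!}\,\xi_{c,m}(y)\pmod{\gr^{>0}V}.
\]
\end{Lem}

\begin{proof}
The left-hand side has degree $l-i$, which settles the case $l\ne i$. By \eqref{eq:T}, $c_{(n)}Tb\equiv n\,c_{(n-1)}b$ modulo $F^1$ for every $b\in V$. Applying this $i$ times gives $c_{(m+i)}T^ia\equiv\frac{(m+i)!}{m!}c_{(m)}a$ modulo $F^1$ for every $a\in V$.
\end{proof}

\section{Higher rank and singular support}\label{sec:rank}

For $x\in X_V$, let $\D_x\subset T_x\tilde X_V$ be the span of the values at $x$ of all the higher Hamiltonian vector fields, of all orders. We call
\[
\rk_Vx:=\dim\D_x
\]
the \emph{higher rank} of $x$. It is at least the rank of the Poisson structure at $x$. The set
\[
X_V^{\le r}:=\{x\in X_V\mid \rk_Vx\le r\}
\]
is closed, being defined by the minors of size $r+1$ of the matrix $(\xi_{c,m}(y))$. In characteristic zero, derivations preserve the nilradical (\cite[3.3.2]{Dix}). Hence $\D_x\subset T_xX_V$. In particular,
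\begin{equation}\label{eq:upper}
\rk_Vx\le\dim_xX_V\qquad\text{if $x$ is a smooth point of }X_V.
\end{equation}

\begin{Th}\label{Th:main}
Let $V$ be a strongly finitely generated vertex algebra, and let $Y$ be an irreducible component of $X_V$. Assume that some point of $Y$ has higher rank at least $\dim Y$. Then $\J Y\subset\Spec\gr V$. If this assumption holds for all the irreducible components of $X_V$, then $SS(V)=\J X_V$ as topological spaces.
\end{Th}

\begin{proof}
The second assertion follows from the first one and (J1).

Set $d=\dim Y$. The points of higher rank at least $d$ form a nonempty open subset of $Y$. So we may choose such a point $x$ which is smooth in $X_V$. There are vectors $c_1,\dots,c_d$, of orders $m_1,\dots,m_d$, and elements $y_1,\dots,y_d\in R_V$ such that the matrix
\[
\Xi=\bigl(\xi_{c_\alpha,m_\alpha}(y_\beta)(x)\bigr)_{1\le\alpha,\beta\le d}
\]
is invertible. Let $\m_x\subset R_V$ be the maximal ideal of $x$. Let $A$ be the localization of $\gr V$ at the maximal ideal $\mathfrak M=\m_x\oplus\gr^{>0}V$. The derivations $D_{\alpha,i}:=D^{c_\alpha}_{m_\alpha+i}$ of Lemma~\ref{Lem:derivation} extend to $A$.

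\smallskip
We first show that the elements $T^ly_\beta$, for $l\ge0$ and $1\le\beta\le d$, are algebraically independent in $A$. Suppose not. Let $P$ be a nonzero polynomial of least degree, in variables $u_{\beta,l}$ with $l\le N$ say, which vanishes in $A$ under $u_{\beta,l}\mapsto T^ly_\beta$. Applying $D_{\alpha,i}$ for $0\le i\le N$, we get in $A$
\[
\sum_{\beta=1}^d\sum_{l=0}^N D_{\alpha,i}(T^ly_\beta)\,\frac{\partial P}{\partial u_{\beta,l}}=0 .
\]
By Lemma~\ref{Lem:diagonal}, the square matrix $(D_{\alpha,i}(T^ly_\beta))$ is block diagonal modulo $\mathfrak M$. Its $i$-th block is obtained from $\Xi$ by multiplying the rows by nonzero scalars. So the matrix is invertible over the local ring $A$, and all the $\partial P/\partial u_{\beta,l}$ vanish in $A$. By minimality they are zero as polynomials. Hence $P$ is a nonzero constant, which is impossible since $A\ne0$.

\smallskip
Thus $B=\C[T^ly_\beta]$ is a polynomial subring of $A$. As $B\setminus\{0\}$ is a multiplicative subset of $A$ not containing $0$, some prime ideal of $A$ meets $B$ only in $0$. It defines a point $\gamma$ of $\Spec\gr V\subset\J\tilde X_V$, that is, an arc $\Spec K[[t]]\to\tilde X_V$ over its residue field $K$. The origin of this arc is a prime ideal of $R_V$ contained in $\m_x$.

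Since $\Xi$ is invertible and $\D_x\subset T_xY$, the differentials of $y_1,\dots,y_d$ form a basis of $T_x^*Y$. Choose an affine open neighborhood $U\subset Y$ of $x$ in $X_V$ such that $(y_1,\dots,y_d)\colon U\to\A^d$ is \'etale. The origin of $\gamma$ lies in $U$ and $K[[t]]$ is a local domain, so $\gamma\in\J U$.

By (J3), $\J U$ is the product of $U$ with an infinite-dimensional affine space, and it is \'etale over $\J\A^d=\Spec B$. In particular $\J U$ is integral, and its generic point is its only point above the generic point of $\Spec B$. By construction $\gamma$ lies above the generic point of $\Spec B$. Hence $\gamma$ is the generic point of $\J U$. By (J2), its closure is $\J Y$. Since $\Spec\gr V$ is closed and contains $\gamma$, it contains $\J Y$.
\end{proof}

The following variant of the hypothesis is stable under quotients. Its name is borrowed from the holonomic Poisson schemes of \cite{Kal}.

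\begin{Def}
We say that $V$ is \emph{chirally holonomic} if $\dim X_V^{\le r}\le r$ for all $r\ge0$.
\end{Def}

\begin{Co}\label{Co:holonomic}
\begin{enumerate}
\item If $V$ is chirally holonomic, then $SS(V)=\J X_V$.
\item Quasi-lisse vertex algebras are chirally holonomic.
\item Quotients and tensor products of chirally holonomic vertex algebras are chirally holonomic.
\end{enumerate}
\end{Co}

\begin{proof}
(1) Let $Y$ be a component of $X_V$, and let $r$ be the largest higher rank of a point of $Y$. Then $Y\subset X_V^{\le r}$, so $\dim Y\le r$ and Theorem~\ref{Th:main} applies.

(2) The symplectic leaves are finitely many and locally closed (\cite{BG}), and $X_V^{\le r}$ is contained in the union of those of dimension at most $r$.

(3) Let $V'$ be a quotient of $V$. The Li filtration of $V'$ is the image of that of $V$. So a vector $c$ of order $m$ maps to a vector of order $m$, whose vector field is induced by $\xi_{c,m}$. Hence
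\begin{equation}\label{eq:quotient}
\rk_{V'}x\ge\rk_Vx\qquad\text{for }x\in X_{V'}\subset X_V,
\end{equation}
and $X_{V'}^{\le r}\subset X_V^{\le r}$.

Next, $R_{V_1\otimes V_2}=R_{V_1}\otimes R_{V_2}$. If $c\in V_1$ is of order $m$, then so is $c\otimes\vac$, with vector field $\xi_{c,m}\otimes1$. The same holds for the second factor. Hence $X_{V_1\otimes V_2}^{\le r}$ is contained in the union of the sets $X_{V_1}^{\le s}\times X_{V_2}^{\le r-s}$, $0\le s\le r$.
\end{proof}

\begin{Co}\label{Co:conformal}
Let $V$ be conformal. Assume that on each irreducible component of $X_V$, the Hamiltonian vector fields and the Euler vector field span the tangent space at a general point. Then $SS(V)=\J X_V$. This is the case if $V$ is conformal and conical, and $\dim X_V\le1$.
\end{Co}

\begin{proof}
The first assertion is a special case of Theorem~\ref{Th:main}. If $V$ is conical, then $R_V$ is generated in positive weights, so the Euler vector field vanishes at only one point of $X_V$.
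\end{proof}

This covers the one-dimensional examples of \cite{AL}, without the use of free fields. The next corollary combines an argument from \cite{AL} with a recent theorem of Riesen.

\begin{Co}\label{Co:orbifold}
Let $V$ be simple, chirally holonomic and $\Z_{\ge0}$-graded, with $V_0=\C\vac$. Let $\Gamma$ be a finite group of automorphisms of $V$ preserving the grading. Then $SS(V^\Gamma)=\J X_{V^\Gamma}$.
\end{Co}

\begin{proof}
By \cite[Theorems 1.1 and 1.2]{Rie}, $V^\Gamma$ is strongly finitely generated and the natural map $X_V/\Gamma\to X_{V^\Gamma}$ is an isomorphism. So each component $Y'$ of $X_{V^\Gamma}$ is the image of a component $Y$ of $X_V$ under a finite morphism. This morphism is \'etale over a dense open subset of $Y'$. By (J2) and (J3), $\J Y\to\J Y'$ is dominant. Finally, $\J Y\subset\Spec\gr V$, and the inclusion $V^\Gamma\subset V$ maps $\Spec\gr V$ into the closed subset $\Spec\gr V^\Gamma$ of $\J\tilde X_{V^\Gamma}$.
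\end{proof}

\section{A symmetric bracket on the Poisson center}\label{sec:bracket}

In this section only, we also allow $V$ to be a vertex superalgebra. Let $p,q$ be even elements of the Poisson center of $R_V$, with even lifts $c,c'\in V$. Set
\[
\langle p,q\rangle:=\overline{c_{(1)}c'}\in R_V .
\]
For a vertex algebra, this is $\xi_{c,1}(q)$.

\begin{Lem}\label{Lem:lifts}
The element $\langle p,q\rangle$ does not depend on the lifts, and $\langle p,q\rangle=\langle q,p\rangle$.
\end{Lem}

\begin{proof}
For $a,b\in V$ we have
\[
c_{(1)}a_{(-2)}b=a_{(-2)}c_{(1)}b+(c_{(0)}a)_{(-1)}b+(c_{(1)}a)_{(-2)}b .
\]
This lies in $F^1$ because $c_{(0)}a\in F^1$. So $\overline{c_{(1)}c'}$ does not depend on the choice of $c'$. By \eqref{eq:skew}, it equals $\overline{c'_{(1)}c}$, which does not depend on the choice of $c$.
\end{proof}

Let $\g$ be a simple Lie algebra, with adjoint group $G$ and dual Coxeter number $h^\vee$. Let $(\,|\,)$ be the invariant form for which long roots have square length $2$. We use it to identify $\g$ with $\g^*$, so that the universal affine vertex algebra $V^k(\g)$ has $C_2$-algebra $S(\g)=\C[\g]$. We denote by $\nabla p$ the gradient of $p\in\C[\g]$. The bracket $(\nabla p|\nabla q)$ on invariant polynomials, which appears below, is classical; see \cite{Sai}.

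\begin{Pro}\label{Pro:affine}
For $V=V^k(\g)$ and $p,q\in\C[\g]^G$,
\[
\langle p,q\rangle=(k+h^\vee)\,(\nabla p|\nabla q).
\]
\end{Pro}

\begin{proof}
Let $(u_\alpha)$ be an orthonormal basis of $\g$, and set $\partial_\alpha=\partial/\partial u_\alpha$. We may assume that $p$ is homogeneous of degree $r$. Take the symmetrized lift
\[
c=\frac1{r!}\sum_{\alpha_1,\dots,\alpha_r}(\partial_{\alpha_1}\cdots\partial_{\alpha_r}p)\,(u_{\alpha_1})_{(-1)}\cdots(u_{\alpha_r})_{(-1)}\vac .
\]
For $a,b\in\g$ we have $[a_{(1)},b_{(-1)}]=[a,b]_{(0)}+k(a|b)$. Together with \eqref{eq:skew}, this gives
\begin{equation}\label{eq:xi}
\xi_{c,1}(a)=\overline{a_{(1)}c}=k\sum_\beta(a|u_\beta)\,\partial_\beta p+\frac12\sum_{\alpha,\beta}[[a,u_\alpha],u_\beta]\,\partial_\alpha\partial_\beta p .
\end{equation}
Since $p$ is invariant, $\sum_\beta[b,u_\beta]\,\partial_\beta p=0$ in $S(\g)$ for every $b\in\g$. Applying $\partial_\alpha$, we get
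\[
\sum_\beta[b,u_\beta]\,\partial_\alpha\partial_\beta p=-\sum_\beta([b,u_\beta]|u_\alpha)\,\partial_\beta p=\sum_\beta([b,u_\alpha]|u_\beta)\,\partial_\beta p .
\]
Take $b=[a,u_\alpha]$ and sum over $\alpha$. As $\sum_\alpha[[a,u_\alpha],u_\alpha]=2h^\vee a$, the last term of \eqref{eq:xi} equals $h^\vee\sum_\beta(a|u_\beta)\partial_\beta p$. Hence the derivation $\xi_{c,1}$ is $(k+h^\vee)\sum_\beta(\partial_\beta p)\,\partial_\beta$.
\end{proof}

Let $f\in\g$ be nilpotent, and let $\Slo_f=f+\g^e$ be the Slodowy slice attached to an $\mathfrak{sl}_2$-triple $(e,h,f)$. The W-algebra is the cohomology
\[
\W^k(\g,f)=H^0(C,Q_{(0)}),\qquad C=V^k(\g)\otimes\mathcal F,
\]
where $\mathcal F$ is a free field vertex superalgebra and $Q\in C$ is odd of cohomological degree one (\cite{KRW}). The part of $C$ of degree zero is even. For $f=0$ we have $\Slo_f=\g$ and $\W^k(\g,f)=V^k(\g)$.

The algebra $R_C=\C[\g]\otimes R_{\mathcal F}$, with differential $\{\bar Q,\cdot\}$, is the classical BRST complex defining the Poisson structure of $\Slo_f$. By \cite{DSK} and \cite[Section 4]{Ara15}, the projection $C\to R_C$ induces an isomorphism of Poisson algebras
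\begin{equation}\label{eq:RW}
R_{\W^k(\g,f)}\xrightarrow{\ \sim\ }H^0(R_C)\cong\C[\Slo_f].
\end{equation}
For $p\in\C[\g]^G$, the element $p\otimes1$ is Poisson central in $R_C$, and its class in $H^0(R_C)$ is the restriction $p|_{\Slo_f}$.

\begin{Pro}\label{Pro:W}
For $V=\W^k(\g,f)$ and $p,q\in\C[\g]^G$,
\[
\langle p|_{\Slo_f},q|_{\Slo_f}\rangle=(k+h^\vee)\,(\nabla p|\nabla q)|_{\Slo_f}.
\]
\end{Pro}

\begin{proof}
Let $c\in C$ be a cocycle of degree zero whose class in $\W^k(\g,f)$ lifts $p|_{\Slo_f}$. By \eqref{eq:RW}, $\bar c=p\otimes1+\{\bar Q,\bar b\}$ in $R_C$ for some $b\in C$ of degree $-1$. Replacing $c$ by $c-Q_{(0)}b$, we may assume that $\bar c=p\otimes1$. Choose a cocycle $c'$ with $\bar c'=q\otimes1$ in the same way.

The left-hand side of the formula is the class in $H^0(R_C)$ of $\overline{c_{(1)}c'}$. By Lemma~\ref{Lem:lifts} applied to $C$, this element of $R_C$ can be computed with any lifts of $p\otimes1$ and $q\otimes1$, which need not be cocycles. Taking lifts in $V^k(\g)\otimes\vac$, we conclude by Proposition~\ref{Pro:affine}.
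\end{proof}

\section{Applications to affine vertex algebras and W-algebras}\label{sec:W}

Let $x\in\g$ have Jordan decomposition $x=x_s+x_n$, and let $\z_x$ be the center of the centralizer $\g^{x_s}$. The \emph{Jordan class} of $x$ is
\[
J(x)=G\cdot\{s+x_n\mid s\in\z_x,\ \g^s=\g^{x_s}\}.
\]
The Jordan classes form a finite partition of $\g$ into irreducible locally closed subsets, and $\dim J(x)=\dim G.x+\dim\z_x$ (\cite{BK}, \cite[Chapter 39]{TY}).

The action map $G\times\Slo_f\to\g$ is smooth. So if $J$ is a Jordan class meeting $\Slo_f$, then $J\cap\Slo_f$ has pure dimension $\dim J-\dim G.f$. Moreover, the Poisson structure of $\Slo_f$ has rank $\dim G.x-\dim G.f$ at $x$ (\cite{GG}).

\begin{Lem}\label{Lem:gradient}
For every $x\in\g$, the bilinear form $(p,q)\mapsto(\nabla p|\nabla q)(x)$ on $\C[\g]^G$ has rank at least $\dim\z_x$.
\end{Lem}

\begin{proof}
The polynomial $(\nabla p|\nabla q)$ is invariant. So we may replace $x$ by $s=x_s$, and assume that $s$ lies in a Cartan subalgebra $\h$, with Weyl group $W$. Then $\z_x$ is the intersection of the kernels of the roots vanishing at $s$. It is defined over the real span of the coroots, so $(\,|\,)$ is nondegenerate on it. It therefore suffices to write each $v\in\z_x$ as $\nabla p(s)$ with $p\in\C[\g]^G$.

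Choose $p_0\in\C[\h]$ whose gradient is $v$ at $s$, and $0$ at the other points of $W.s$. The stabilizer $W_s$ is generated by the reflections in the roots vanishing at $s$, so it fixes $v$. Hence $|W_s|^{-1}\sum_{w\in W}p_0\circ w$ has gradient $v$ at $s$. By Chevalley's theorem, this polynomial is the restriction of some $p\in\C[\g]^G$. The vector $\nabla p(s)$ is fixed by the maximal torus, so it lies in $\h$, and it equals $v$.
\end{proof}

\begin{Pro}\label{Pro:rank}
Let $k\ne-h^\vee$ and $V=\W^k(\g,f)$. For every $x\in\Slo_f$,
\[
\rk_Vx\ge\dim J(x)-\dim G.f .
\]
In particular, $\W^k(\g,f)$ is chirally holonomic.
\end{Pro}

\begin{proof}
Consider the linear map which sends a tangent vector in $\D_x$ to the linear form it defines on $\C[\g]^G$. Its kernel contains the values of the Hamiltonian vector fields, so it has dimension at least $\dim G.x-\dim G.f$.

Let $p\in\C[\g]^G$. Any lift $c\in V$ of $p|_{\Slo_f}$ is of order $1$. By Proposition~\ref{Pro:W}, the value of $\xi_{c,1}$ at $x$ is sent to the linear form $q\mapsto(k+h^\vee)(\nabla p|\nabla q)(x)$. By Lemma~\ref{Lem:gradient}, the image of our map has dimension at least $\dim\z_x$. Adding the two bounds gives the inequality.

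It follows that $X_V^{\le r}$ is contained in the union of those $J\cap\Slo_f$ which have dimension at most $r$.
\end{proof}

The algebra $\W^k(\g,f)$ is conical. We denote by $\W_k(\g,f)$ its unique simple graded quotient, so that $\W_k(\g,0)=L_k(\g)$.

\begin{Th}\label{Th:W}
Let $\g$ be a simple Lie algebra, and let $f\in\g$ be nilpotent.
\begin{enumerate}
\item Let $k\ne-h^\vee$, and let $V$ be any quotient of $\W^k(\g,f)$. Then $SS(V)=\J X_V$ as topological spaces. Moreover, each irreducible component of $X_V$ is the closure of an irreducible component of $J\cap\Slo_f$ for some Jordan class $J$. For $f=0$, it is the closure of a Jordan class.
\item For every $k\in\C$, the equality $SS(V)=\J X_V$ holds for $V=L_k(\g)$ and for $V=\W_k(\g,f)$.
\end{enumerate}
\end{Th}

\begin{proof}
(1) The equality follows from Proposition~\ref{Pro:rank} and Corollary~\ref{Co:holonomic}. Let $Y$ be a component of $X_V$, and let $J$ be the Jordan class such that $J\cap Y$ is dense in $Y$. Choose $x\in J\cap Y$ which is smooth in $X_V$. By \eqref{eq:upper}, \eqref{eq:quotient} and Proposition~\ref{Pro:rank},
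\[
\dim Y\ge\rk_Vx\ge\dim(J\cap\Slo_f).
\]
Since $Y$ lies in the closure of $J\cap\Slo_f$, it is an irreducible component of this closure.

(2) It remains to treat $k=-h^\vee$. By \cite{FF}, each homogeneous $p\in\C[\g]^G$ of positive degree lifts to a central vector of $V^k(\g)$ of positive weight. This vector defines a central vector of $\W^k(\g,f)$ of the same weight, which lifts $p|_{\Slo_f}$. The latter generates a proper graded ideal, so it vanishes in $\W_k(\g,f)$. Hence the associated variety consists of nilpotent elements of $\Slo_f$. So $\W_k(\g,f)$ is quasi-lisse, and Corollary~\ref{Co:holonomic} applies.
\end{proof}

\begin{Rem}\label{Rem:critical}
The restriction on the level in (1) is necessary. Let $k=-h^\vee$, and let $S\in V^k(\g)$ be the Segal--Sugawara vector, which is central. The ideal generated by $TS$ is spanned by the vectors $(T^jS)_{(-1)}b$ with $j\ge1$, so it is contained in $F^1$. The quotient $V$ is therefore conical with $X_V=\g$. But $(x(t)|x(t))$ is constant for every arc $x(t)$ in $SS(V)$.
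\end{Rem}

\section{Simple vertex algebras with a smaller singular support}\label{sec:counter}

Let $\lambda_1,\dots,\lambda_n\in\C$ be linearly independent over $\mathbb{Q}$, and let $\Lambda\subset\C$ be the subgroup they generate. We consider a variant of the half-lattice vertex algebra of \cite{BDT}, in which the group of charges is allowed to have rank greater than one inside a single isotropic line.

Take two Heisenberg fields $\alpha(z)$, $\beta(z)$ with
\[
[\alpha_{(i)},\beta_{(j)}]=i\,\delta_{i+j,0},\qquad[\alpha_{(i)},\alpha_{(j)}]=[\beta_{(i)},\beta_{(j)}]=0 .
\]
For $\lambda\in\Lambda$, let $\pi_\lambda$ be the Fock module with highest weight vector $e^\lambda$, on which $\alpha_{(0)}=0$ and $\beta_{(0)}=\lambda$. Set
\[
\Pi_\Lambda=\bigoplus_{\lambda\in\Lambda}\pi_\lambda=\C[\alpha_{(-j)},\beta_{(-j)}\,;\,j\ge1]\otimes\C[\Lambda],\qquad \vac=e^0,
\]
and consider the fields
\[
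E_\lambda(z)=e^\lambda\exp\Bigl(\lambda\sum_{j\ge1}\frac{\alpha_{(-j)}}{j}z^j\Bigr)\exp\Bigl(-\lambda\sum_{j\ge1}\frac{\alpha_{(j)}}{j}z^{-j}\Bigr).
\]
They commute with one another and with $\alpha(z)$, and $[\beta_{(i)},E_\lambda(z)]=\lambda z^iE_\lambda(z)$. Let $T=L_{-1}$, where $L(z)={:}\alpha(z)\beta(z){:}$. Then
\[
[T,E_\lambda(z)]=\lambda\,\alpha(z)E_\lambda(z)=\partial_zE_\lambda(z).
\]
By the existence theorem \cite[Theorem 4.5]{Kac}, $\Pi_\Lambda$ is a vertex algebra in which $E_\lambda(z)$ is the field of $e^\lambda$. The vector $\alpha_{(-1)}\beta$ is conformal, of central charge $2$. The vectors $e^\lambda$ have weight $0$, and $\alpha,\beta$ have weight $1$. So $\Pi_\Lambda$ is $\Z_{\ge0}$-graded. We have
\begin{equation}\label{eq:exp}
(e^\lambda)_{(-1)}e^\mu=e^{\lambda+\mu},\qquad Te^\lambda=\lambda\,\alpha_{(-1)}e^\lambda,\qquad (e^{-\lambda})_{(-1)}Te^\lambda=\lambda\alpha .
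\end{equation}

The last identity shows that $\alpha\in F^1$. Define the \emph{height} of a monomial
\[
\alpha_{(-i_1)}\cdots\alpha_{(-i_r)}\beta_{(-j_1)}\cdots\beta_{(-j_s)}e^\lambda
\]
to be its weight minus $s$.

\begin{Lem}\label{Lem:height}
The space $F^p\Pi_\Lambda$ is spanned by the monomials of height at least $p$.
\end{Lem}

\begin{proof}
Let $H^p$ be this span. Since $\alpha\in F^1$, \eqref{eq:Li} gives $\alpha_{(-i)}F^q\subset F^{q+i}$ and $\beta_{(-j)}F^q\subset F^{q+j-1}$. Hence $H^p\subset F^p$.

Conversely, let $a$ be a monomial of weight $\Delta$ with $s$ factors $\beta$, so that $s\le\Delta$. Its field is a normally ordered product of some $E_\lambda(z)$, of derivatives of $\alpha(z)$, and of $s$ derivatives of $\beta(z)$. Therefore $a_{(-l-1)}$ increases the number of factors $\beta$ by at most $s$, while it increases the weight by $\Delta+l$. So $a_{(-l-1)}H^q\subset H^{q+l}$, and the vectors \eqref{eq:span} lie in $H^p$.
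\end{proof}

\begin{Th}\label{Th:counter}
The vertex algebra $V=\Pi_\Lambda$ is simple, conformal, $\Z_{\ge0}$-graded and strongly finitely generated, and its Li filtration is separated. Its associated scheme is $(\C^*)^n\times\C$, and $SS(V)$ consists of the arcs $(x_1(t),\dots,x_n(t),b(t))$ such that
\begin{equation}\label{eq:leaf}
\frac{x_1'(t)}{\lambda_1x_1(t)}=\dots=\frac{x_n'(t)}{\lambda_nx_n(t)} .
\end{equation}
In particular, $SS(V)\ne\J X_V$ if $n\ge2$.
\end{Th}

\begin{proof}
The eigenspaces of $\beta_{(0)}$ are the $\pi_\lambda$, and they are irreducible over the Heisenberg algebra. So a nonzero ideal contains some $e^\lambda$, hence contains $\vac$ by \eqref{eq:exp}. Thus $V$ is simple. The Li filtration is separated by Lemma~\ref{Lem:height}.

By the same lemma, the classes of the monomials form a basis of $\gr V$. Let $x_i,b\in\gr^0V$ and $a\in\gr^1V$ be the classes of $e^{\lambda_i}$, $\beta$ and $\alpha$. Then
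\[
\gr V=\C[x_1^{\pm1},\dots,x_n^{\pm1}][T^ja,\,T^jb\,;\,j\ge0],\qquad Tx_i=\lambda_i\,a\,x_i,
\]
where the $T^ja$ and $T^jb$ are polynomial variables. In particular $R_V=\C[x_1^{\pm1},\dots,x_n^{\pm1},b]$.

A point of $\Specm\gr V$ amounts to a point $(x_1(0),\dots,x_n(0))$ of $(\C^*)^n$ together with two arbitrary series $a(t),b(t)\in\C[[t]]$. The corresponding arc is determined by $x_i'(t)=\lambda_ia(t)x_i(t)$. These are exactly the arcs satisfying \eqref{eq:leaf}. For $n\ge2$, the arc $(1+t,1,\dots,1,0)$ is not one of them.
\end{proof}

\begin{Rem}
The Poisson bracket of $R_{\Pi_\Lambda}$ is given by $\{b,x_i\}=\lambda_ix_i$ and $\{x_i,x_j\}=0$. So the symplectic leaves are two-dimensional, and \eqref{eq:leaf} says that the arc is tangent to them. The Euler vector field $b\,\partial/\partial b$ is also tangent to the leaves. For $n=2$, the hypothesis of Corollary~\ref{Co:conformal} thus fails by a single direction, and its conclusion fails as well.
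\end{Rem}

\end{document}
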